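\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,hyperref}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}

\title{On the Torsion in the Class Groups of Terminal Fano Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

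\begin{document}

\begin{abstract}
We determine which groups occur as the torsion subgroup of the Weil divisor class group of a Fano threefold with terminal singularities. There are exactly eleven of them. In particular, torsion of order $7$ does not occur, although the Riemann--Roch formula allows it. The latter holds for every rationally connected threefold with terminal singularities.
\end{abstract}

\maketitle

\section{Introduction}
All varieties below are complex, and all threefolds are normal and projective.

The Picard group of a Fano threefold with terminal singularities is torsion free, but its group of Weil divisor classes need not be. The oldest examples are Fano's threefolds whose hyperplane sections are Enriques surfaces. They carry a divisor class of order $2$, and those with a smooth canonical covering were classified by L.~Bayle \cite{Bay} and T.~Sano \cite{San}. Torsion also has to be taken into account in the study of Sarkisov links, because a divisorial contraction can create it.

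\begin{definition}
We write $T(X)$ for the torsion subgroup of $\Cl(X)$. A threefold $X$ is of {\itshape Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. A {\itshape $\Q$-Fano threefold} is a $\Q$-factorial terminal Fano threefold of Picard rank $1$.
\end{definition}

Cyclic torsion of higher order was studied by J.~Caravantes \cite{Car}, who derived numerical restrictions on it and constructed examples as quotients of Fano threefolds of low codimension. The following restriction is due to Yu.~Prokhorov.

\begin{theorem}[{\cite[Proposition 2.9]{Pro}}]\label{prokhorov}
Let $X$ be a $\Q$-Fano threefold, and let $\tau\in T(X)$ have prime order $p$. Then $p\in\{2,3,5,7\}$. If $p=7$, then the basket of the points where $\tau$ is not Cartier consists of three points of index $7$.
\end{theorem}

The same numbers appear for symplectic automorphisms of K3 surfaces, where the complete answer was found by V.~Nikulin.

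\begin{theorem}[\cite{Nik}]\label{nikulin}
The finite abelian groups acting faithfully and symplectically on K3 surfaces are $\Z/n$ with $n\leq 8$ and
\[
(\Z/2)^2,\ (\Z/2)^3,\ (\Z/2)^4,\ (\Z/3)^2,\ (\Z/4)^2,\ \Z/2\times\Z/4,\ \Z/2\times\Z/6.
\]
\end{theorem}

As far as we know, the corresponding list for Fano threefolds has not been determined, and it has remained open whether the case $p=7$ of Theorem~\ref{prokhorov} occurs. One cannot simply restrict to an anticanonical K3 surface, since $|-K_X|$ may be empty. We answer both questions.

\begin{maintheorem}\label{main1}
Let $X$ be a terminal Fano threefold or, more generally, a terminal threefold of Fano type. Then $T(X)$ is one of the eleven groups
\[
\Z/n\ \ (n=1,2,3,4,5,6,8),\quad (\Z/2)^2,\quad (\Z/2)^3,\quad (\Z/3)^2,\quad \Z/2\times\Z/4.
\]
Each of them occurs for a Fano threefold with terminal cyclic quotient singularities.
\end{maintheorem}

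Thus exactly four groups of Theorem~\ref{nikulin} are missing. A fixed point formula excludes $(\Z/4)^2$ and $\Z/2\times\Z/6$, and a topological argument excludes $(\Z/2)^4$. The group $\Z/7$ requires birational geometry and takes up most of the paper. For it we prove more.

\begin{maintheorem}\label{main2}
Let $X$ be a rationally connected threefold with terminal singularities. Then the order of $T(X)$ has no prime divisors other than $2$, $3$ and $5$.
\end{maintheorem}

In this generality the $p$-torsion has unbounded rank for $p=2,3,5$, see Example~\ref{unbounded}.

\begin{corollary}\label{cor1}
Let $X$ be a terminal Fano threefold with smooth locus $X_{\mathrm{sm}}$. Then every abelian subgroup of $\pi_1(X_{\mathrm{sm}})$ is one of the groups in Main Theorem~\ref{main1}. In particular, the order of $\pi_1(X_{\mathrm{sm}})$ is not divisible by $7$.
\end{corollary}

\begin{corollary}\label{cor2}
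Let $g$ be an automorphism of prime order $p\geq 7$ of a smooth rationally connected threefold. Then some non-trivial power of $g$ has a fixed point at which its age is at most $1$.
\end{corollary}

Our use of Riemann--Roch for torsion divisors follows \cite{Car} and \cite{Pro}. The passage from anticanonical K3 surfaces to Sarkisov links goes back to V.~Alexeev \cite{Ale} and H.~Takagi \cite{Tak}, and the numerical analysis of links to K.~Takeuchi \cite{Tke}. The results of \cite{Ale} and \cite{Tak} do not apply directly to the coverings that we meet, which need not be $\Q$-factorial or of Picard rank $1$.

\section{The Fixed Points of the Canonical Covering}

\subsection{The Riemann--Roch Formula}
Let $X$ be a terminal threefold. We recall some facts from \cite[\S\S 6, 8, 10]{Rei}. A point of $X$ of index $r>1$ has a basket of terminal quotient singularities. It consists of copies of one singularity of index $r$, except for the points of type $cAx/4$, whose basket consists of one point of index $4$ and some points of index $2$. It is a single point only for cyclic quotient singularities.

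We write a basket point $Q$ as $\CC^3/\mu_{r}$, where $r=r_Q$ and $\xi\in\mu_r$ acts with eigenvalues $\xi,\xi^{-1},\xi^{b}$ for some $b=b_Q$ coprime to $r$. Put
\[
d_Q(\xi)=|1-\xi|^2(1-\xi^{b}).
\]
By \cite[Lemma 5.1]{Kaw88}, a $\Q$-Cartier Weil divisor $D$ is linearly equivalent to a multiple $iK_X$ near each point. We denote the resulting residue modulo $r_Q$ by $i_Q(D)$. Then
\begin{equation}\label{RR}
\begin{gathered}
\chi(\O_X(D))=\chi(\O_X)+\frac{D(D-K_X)(2D-K_X)+D\cdot c_2}{12}+\sum_Q c_Q(D),\\
c_Q(D)=\frac{1}{r_Q}\sum_{\xi\neq 1}\frac{\xi^{b_Qi_Q(D)}-1}{d_Q(\xi)}.
\end{gathered}
\end{equation}
If $X$ is Fano, one also has
\begin{equation}\label{c2}
\begin{gathered}
-K_X\cdot c_2=24-\sum_Q\Big(r_Q-\frac1{r_Q}\Big),\\
h^0(-K_X)=\frac{-K_X^3}{2}+3-\sum_Q\frac{b_Q(r_Q-b_Q)}{2r_Q}.
\end{gathered}
\end{equation}

\subsection{A Fixed Point Formula}
In the rest of this section $X$ is a terminal threefold of Fano type. The group $T(X)$ is finite. It defines a Galois covering $\pi\colon V\to X$ with group $G=\Hom(T(X),\CC^*)$, which is \'etale over the smooth locus. We call it the {\itshape canonical covering}. The threefold $V$ is terminal, and $K_V=\pi^*K_X$.

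For a basket point $Q$, the local monodromy of $\pi$ is the homomorphism
\[
\varphi_Q\colon\mu_{r_Q}\to G,\qquad \varphi_Q(\xi)(\tau)=\xi^{b_Qi_Q(\tau)}.
\]
Denote its image by $G_Q$ and the order of its kernel by $s_Q$. For $g=\varphi_Q(\xi)$ put $\gamma_Q(g)=\xi^{s_Q}$. Then $\gamma_Q$ is a faithful character of the cyclic group $G_Q$.

\begin{lemma}\label{lefschetz}
For every non-trivial $g\in G$ one has
\begin{gather}
\sum_Q\frac{|G|}{r_Q}\sum_{\varphi_Q(\xi)=g}\frac{1}{d_Q(\xi)}=1,\label{complex}\\
\sum_{Q:\ g\in G_Q}\frac{[G:G_Q]\,s_Q}{|1-\gamma_Q(g)|^2}=2.\label{real}
\end{gather}
The order $n$ of $g$ is at most $8$, and
\begin{equation}\label{count}
\sum_{Q:\ g\in G_Q}[G:G_Q]\,s_Q=\varepsilon(n),
\end{equation}
where $\varepsilon(n)=8,6,4,4,2,3,2$ for $n=2,3,\ldots,8$ respectively.
\end{lemma}
\begin{proof}
For $g\in G$ let $f(g)$ be the sum of $1/(r_Qd_Q(\xi))$ over all $Q$ and all $\xi\neq1$ with $\varphi_Q(\xi)=g$. By the Kawamata--Viehweg vanishing theorem, $\chi(\O_X)=1$ and $\chi(\O_X(\tau))=0$ for every non-zero $\tau\in T(X)$. By \eqref{RR}, the sum $\sum_g f(g)g(\tau)$ therefore takes the same value at all $\tau\neq0$, and its value at $\tau=0$ is larger by $1$. Fourier inversion gives $f(g)=1/|G|$ for $g\neq1$, which is \eqref{complex}.

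The real part of $1/(1-\xi^b)$ is $1/2$, and $\sum_{\xi^s=\gamma}|1-\xi|^{-2}=s^2|1-\gamma|^{-2}$. So \eqref{real} is twice the real part of \eqref{complex}.

In particular, $g\in G_Q$ for some $Q$. After replacing $g$ by another generator of $\langle g\rangle$, we have $\gamma_Q(g)=e^{2\pi i/n}$. Then \eqref{real} gives $8\sin^2(\pi/n)\geq1$, so $n\leq8$.

Finally, the sum of $|1-\gamma|^{-2}$ over the primitive $n$-th roots of unity is $\frac{n^2}{12}\prod_{p\mid n}(1-p^{-2})$. Summing \eqref{real} over the generators of $\langle g\rangle$, we obtain \eqref{count}.
\end{proof}

The number $\varepsilon(n)$ is also the number of fixed points of a symplectic automorphism of order $n$ of a K3 surface \cite{Nik}. In dimension three we have in addition the imaginary part of \eqref{complex}.

\subsection{The Possible Groups}

\begin{proposition}\label{list}
The group $T(X)$ is either $\Z/7$ or one of the groups in Main Theorem~\ref{main1}.
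\end{proposition}
\begin{proof}
Let $n>1$ be the exponent of $G$, let $g$ be an element of order $n$, and put $m=|G|/n$. If $g\in G_Q$, then $G_Q=\langle g\rangle$. Hence $m$ divides $\varepsilon(n)$ by \eqref{count}. For odd $n$ this leaves the groups $\Z/3$, $(\Z/3)^2$, $\Z/5$ and $\Z/7$. For even $n$ and $m<\varepsilon(n)$ it leaves the groups of even order in Main Theorem~\ref{main1}.

Suppose that $m=\varepsilon(n)$. Then $g$ lies in $G_Q$ for exactly one $Q$, and $s_Q=1$. So \eqref{complex} reads $d_Q(\xi)=m$, where $\xi$ has order $n$. Thus $\xi^b$ is real, which gives $n=2$ and $G\cong(\Z/2)^4$.

We exclude this group by a bordism argument of Conner--Floyd type \cite{CF}. We have just seen that every non-trivial $g\in G$ lies in $G_Q$ for exactly one basket point $Q$, and that this point has index $2$. By the description of baskets, $\pi$ is branched over exactly $15$ points $P_g$, all of type $\frac12(1,1,1)$, and the monodromy at $P_g$ is $g$.

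Remove small open neighbourhoods of all singular points from $X$. We get a compact $6$-manifold $N$ with boundary. The coordinates $t_1,\ldots,t_4$ on $G$ define classes in $H^1(N,\Z/2)$. The link of $P_g$ is $\mathbb{RP}^5$, and $t_i$ restricts to $t_i(g)$ times the generator of its first cohomology group. On the other links $t_i$ restricts to zero. Hence $t_1^2t_2t_3t_4$ is non-zero on exactly one component of $\partial N$. This is impossible, since a class in $H^5(N,\Z/2)$ evaluates to zero on $[\partial N]$.
\end{proof}

The remaining group does satisfy the fixed point formula, in an essentially unique way. Put $\zeta=e^{2\pi i/7}$.

\begin{lemma}\label{weights}
Assume that $T(X)\cong\Z/7$. Then $G$ has exactly three fixed points $q_1,q_2,q_3$ on $V$. They are smooth, and a suitable generator of $G$ acts on the tangent spaces with weights
\[
(1,6,3),\qquad (2,5,4),\qquad (3,4,5)
\]
with respect to $\zeta$. Their images in $X$ are quotient points of index $7$ with $b=3,2,4$.
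\end{lemma}
\begin{proof}
Put $u_a=|1-\zeta^a|^{-2}$. Since $u_1>1$, formula \eqref{real} shows that for each generator $g$ there is at most one $Q$ with $\gamma_Q(g)=\zeta^{\pm1}$, and that it has $s_Q=1$. By \eqref{count}, exactly three basket points have $G_Q=G$. They have index $7$, and their characters $\gamma_Q^{\pm1}$ are distinct. So they are three distinct cyclic quotient points of $X$.

A generator $g$ acts at their preimages with weights $(a,-a,k_a)$ for $a=1,2,3$. The imaginary part of \eqref{complex} is $\sum_a u_a\cot(\pi k_a/7)=0$. To three decimal places, the numbers $u_a\cot(\pi k/7)$ are as follows:
\[
\begin{array}{c|ccc}
 & k=1&k=2&k=3\\ \hline
a=1&2.758&1.059&0.303\\
a=2&0.849&0.326&0.093\\
a=3&0.546&0.210&0.060
\end{array}
\]
Hence $(k_1,k_2,k_3)$ is one of $\pm(3,-3,-2)$, $\pm(3,-1,1)$, $\pm(2,-1,-2)$. Changing the generator permutes these six possibilities transitively, and the first one gives the stated weights.
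\end{proof}

\section{Torsion of Order $7$}

\subsection{Reduction to $\Q$-Fano Threefolds}
Small birational maps do not change the class group. For a divisorial contraction $X\to X'$, the kernel of $\Cl(X)\to\Cl(X')$ is infinite cyclic, so $T(X)$ embeds into $T(X')$. Thus torsion survives a $\Q$-factorialisation and the minimal model program. The same is true for surfaces.

\begin{lemma}\label{fibrations}
Let $X\to B$ be a terminal Mori fibre space, where $X$ is a rationally connected threefold and $\dim B>0$. Then $T(X)$ has no element of prime order $p\geq7$.
\end{lemma}
\begin{proof}
The Picard group of the generic fibre is torsion free. So every $\tau\in T(X)$ is represented by a vertical divisor.

Let $B=\P^1$. The fibres are irreducible, and their multiplicities are at most $6$ by \cite[Theorem 1.1]{MP09}. Hence $60\tau$ is a multiple of the class of a fibre, and so $60\tau=0$.

Let $B$ be a surface. Outside a finite subset of $B$ we have a standard conic bundle, so the preimage of every prime divisor is prime. Hence $T(X)=T(B)$. The surface $B$ is rational, and it has Du Val singularities by \cite[Theorem 1.2.7]{MP08}. The minimal model program takes it to a Du Val surface $B'$ with $T(B)\subset T(B')$.

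If $B'$ is a Mori fibre space over $\P^1$, then its fibres have multiplicity at most $2$, because $K_{B'}$ is Cartier. So $T(B')$ is a $2$-group. Otherwise $B'$ is a del Pezzo surface. Its Picard group is torsion free, and the sum of its Milnor numbers is at most $8$. A class $\tau$ of prime order $p\geq7$ is therefore non-Cartier at exactly one point, this point has type $A_6$, and $p=7$. Riemann--Roch \cite[\S 9]{Rei} gives $\chi(\O_{B'}(\tau))=1-j(7-j)/14$ with $1\leq j\leq6$, which is not an integer.
\end{proof}

By Proposition~\ref{list} and Lemma~\ref{fibrations}, Main Theorem~\ref{main2} reduces to the following statement.

\begin{theorem}\label{seven}
There is no $\Q$-Fano threefold $X$ with $T(X)\cong\Z/7$.
\end{theorem}

In the rest of this section we assume that $X$ is such a threefold. We keep the notation $\pi\colon V\to X$ and put $L=-K_V$.

\subsection{The Numerical Possibilities}

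\begin{theorem}[\cite{LL}]\label{KM}
Every $\Q$-Fano threefold satisfies $-K^3<3(-K\cdot c_2)$.
\end{theorem}

\begin{lemma}\label{cases}
Apart from the three points of index $7$, the threefold $X$ has exactly one non-Gorenstein point $P$. Denote its index by $r$. Then one of the following holds:
\begin{itemize}
\item $r=2$, the point $P$ has type $\frac12(1,1,1)$, and $(L^3,h^0(L))$ is $(\frac{19}2,6)$, $(\frac{47}2,13)$ or $(\frac{75}2,20)$;
\item $r=3$, the point $P$ has type $\frac13(1,1,2)$, and $(L^3,h^0(L))=(\frac{32}3,6)$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $-K_X\cdot c_2>0$, the rest of the basket satisfies $\sum(r_Q-1/r_Q)<24/7$. So its indices are $\varnothing$, $(2)$, $(2,2)$ or $(3)$. Put $h=h^0(-K_X)$. Formulas \eqref{c2}, Lemma~\ref{weights} and Theorem~\ref{KM} give the following values and strict upper bounds for $L^3=-7K_X^3$:
\[
\renewcommand{\arraystretch}{1.25}
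\begin{array}{c|cccc}
\text{indices}&\varnothing&(2)&(2,2)&(3)\\ \hline
L^3&14h-8&14h-\frac92&14h-1&14h-\frac{10}3\\
\text{bound}&72&\frac{81}2&9&16
\end{array}
\]
The case $(2,2)$ is impossible. The cases $(2)$ and $(3)$ give the stated numbers, where $h^0(L)$ is computed by \eqref{c2} on $V$.

In the first case $V$ is a terminal Gorenstein Fano threefold with $L^3\in\{6,20,34,48,62\}$. The invariant part of its Picard group has rank $1$, so its Picard rank is congruent to $1$ modulo $6$. By \cite{Nam} and \cite{JR}, it deforms to a smooth Fano threefold $V_t$ of the same degree and Picard rank. We now use the classification of smooth Fano threefolds \cite{IP}. The rank is at most $10$, and in rank $7$ the degree is $24$. In rank $1$ the only admissible degree in our list is $6$. So $V_t$ is an intersection of a quadric and a cubic in $\P^5$, and its topological Euler characteristic is $-36$.

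The Euler characteristics of $V$ and $V_t$ differ by the sum of the Milnor numbers of $V$. This sum is divisible by $7$, because $G$ acts freely on the singular locus. On the other hand, the Euler characteristic of $V$ is congruent modulo $7$ to the number of fixed points. Hence $-36\equiv3\pmod 7$, a contradiction.
\end{proof}

Thus $V$ has exactly seven non-Gorenstein points $p_1,\ldots,p_7$, and they form a $G$-orbit.

\begin{lemma}\label{divisible}
Let $D$ be a Weil divisor on $V$ with $G$-invariant class. Then $D$ is $\Q$-Cartier and $D\equiv\lambda L$, where $\lambda\in\Z$ if $r=2$, and $2\lambda\in\Z$ if $r=3$.
\end{lemma}
\begin{proof}
Since $7D\sim\pi^*\pi_*D$, the divisor $D$ is $\Q$-Cartier and proportional to $L$. It is Cartier outside the points $p_j$, and $rD$ is Cartier. Writing $rD$ as a difference of very ample divisors missing the points $p_j$, we see that $rD^3=\lambda^3\cdot rL^3$ is an integer. Now $rL^3$ is $19$, $47$ or $75$ for $r=2$, and $32$ for $r=3$.
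\end{proof}

\subsection{The Anticanonical Linear System of $V$}
For an irreducible curve $C\subset V$ with normalisation $\nu\colon\widetilde C\to C$, put
\[
L_C=\nu^*\O_V(L)/\text{torsion},\qquad \delta(C)=\deg L_C.
\]
Then
\begin{equation}\label{delta}
\delta(C)=L\cdot C-\sum_\beta w_\beta,
\end{equation}
where $\beta$ runs over the branches of $C$ at the points $p_j$, and $w_\beta$ is the local intersection number of $\beta$ with the divisor of a general local section of $\O_V(L)$. Our aim is to show that $\delta(C)\geq0$ for all $C$.

\begin{lemma}\label{negative}
Assume that $\delta(C)=-1$.
\begin{itemize}
\item[\textup{1)}] One has $\sum_j\mult_{p_j}C\geq2$.
\item[\textup{2)}] If $C$ is rational and has no singularities at $q_1,q_2,q_3$, then $C$ is not $G$-invariant.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x,y,z$ be orbifold coordinates at $p_j$ of weights $(1,1,r-1)$. The sheaf $\O_V(L)$ is generated by $x$, $y$ and $z^{r-1}$. Every non-constant invariant monomial is the product of one of these generators and a non-constant monomial. Hence $w_\beta$ is smaller than the multiplicity of $\beta$. Since $L\cdot C>0$, assertion 1) follows from \eqref{delta}.

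Suppose that $C$ is as in 2) and is invariant. The group $G$ has two fixed points on $\widetilde C\cong\P^1$, lying over $q_i$ and $q_j$ with $i<j$. The weights of $\widetilde C$ at these points are $t$ and $-t$. They must occur among the weights of $V$ at $q_i$ and $q_j$ respectively. By Lemma~\ref{weights}, the fibres of $L$ at $q_1,q_2,q_3$ have weights $3,4,5$. Therefore
\[
i-j\equiv t\deg L_C=-t\pmod 7.
\]
For $(i,j)=(1,2)$ this gives $t=1$, but $-1$ is not a weight at $q_2$. For $(1,3)$ it gives $t=2$, which is not a weight at $q_1$. For $(2,3)$ it gives $t=1$, which is not a weight at $q_2$.
\end{proof}

\begin{lemma}\label{mobile}
The linear system $|L|$ has no fixed components and is not composed of a pencil.
\end{lemma}
\begin{proof}
The fixed and mobile parts of $|L|$ have invariant classes. If the fixed part is non-zero, then Lemma~\ref{divisible} shows that $r=3$ and that the mobile part $M$ is numerically $L/2$. At a point of index $3$ the term $c_Q$ equals $0$, $-\frac19$ or $-\frac29$. So vanishing and \eqref{RR} give $h^0(M)\leq 1+\frac43+\frac29<6$, a contradiction.

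If $|L|$ is composed of a pencil, then this pencil is rational and $G$-invariant. Its class is $L/e$ with $e\geq h^0(L)-1\geq5$, which contradicts Lemma~\ref{divisible}.
\end{proof}

\begin{proposition}\label{elephant}
A general surface $S\in|L|$ is a K3 surface with at most Du Val singularities.
\end{proposition}
\begin{proof}
Let $\mu\colon\widetilde V\to V$ be an equivariant log resolution of $|L|$, so that the strict transform $\widetilde S$ moves in a base point free linear system. By Lemma~\ref{mobile}, the surface $\widetilde S$ is irreducible. Since $K_V+S\sim0$, we have
\[
K_{\widetilde V}+\widetilde S=\mu^*(K_V+S)+A\sim A
\]
for an integral exceptional divisor $A$. Put
\[
\J=\mu_*\O_{\widetilde V}(A)\subset\O_V,\qquad \J_L=\mu_*\O_{\widetilde V}\big(A+\lceil\mu^*L\rceil\big)\subset\O_V(L).
\]
Let $Z$ be the subscheme defined by $\J$. It is $G$-invariant, of dimension at most $1$, and it is supported on the locus where $(V,S)$ is not plt. Put $\F=\O_V(L)/\J_L$. Outside the points $p_j$ this sheaf equals $\O_Z(L)$.

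By relative vanishing, the line bundles defining $\J$ and $\J_L$ have no higher direct images. The group $H^2(\widetilde V,K_{\widetilde V}+\widetilde S)$ is dual to $H^1(\widetilde V,-\widetilde S)$. The latter vanishes, because $\widetilde S$ is irreducible and $H^1(\O_{\widetilde V})=0$. Hence $H^2(\J)=0$, and so
\begin{equation}\label{tree}
H^1(\O_Z)=0.
\end{equation}
The divisor $\widetilde S+\mu^*L$ is nef and big, so $\J_L$ has no higher cohomology. Every global section of $\O_V(L)$ lies in $\J_L$. Indeed, the pullback of its divisor contains $\mu^*S-\widetilde S$, and $A+\mu^*S-\widetilde S=K_{\widetilde V}-\mu^*K_V$ is effective. Consequently,
\begin{equation}\label{acyclic}
H^0(\F)=H^1(\F)=0.
\end{equation}
In particular, $\F$ has no non-zero subsheaves with finite support.

Suppose that $\dim Z=1$. Let $Z'\subset Z$ be obtained by discarding the isolated and embedded points. Choose a general local section $f_j$ of $\O_V(L)$ at each $p_j$. Let $\N\subset\F$ be the subsheaf that is generated by $f_j$ at $p_j$ and equals $\F$ elsewhere. It is locally cyclic and pure, so it is an invertible sheaf on $Z'$. Its degree on an irreducible component $C$ is $\delta(C)$. The sheaf $\F/\N$ has finite support, so
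\[
0=\chi(\F)\geq\chi(\N)=\chi(\O_{Z'})+\sum_C\ell_C\,\delta(C),
\]
where $\ell_C$ is the generic length of $Z'$ along $C$. By \eqref{tree} we have $\chi(\O_{Z'})\geq1$. Thus $\delta(C)<0$ for some component $C$.

By \eqref{tree}, this curve is smooth and rational. The sheaf $L_C$ is a quotient of $\F$, so $H^1(L_C)=0$ and $\delta(C)=-1$. By Lemma~\ref{negative}, the orbit of $C$ consists of seven curves, and each of them passes through at least two of the points $p_j$. The incidence graph of these curves and points has $14$ vertices and at least $14$ edges. So it contains a cycle, which contradicts \eqref{tree}.

Therefore $Z$ is finite. Then $\F=0$ by \eqref{acyclic}, and so $Z$ is supported on the points $p_j$. The surface $S$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM}, and it is normal outside $Z$. Hence it is normal, with $K_S\sim0$ and $H^1(\O_S)=0$. By inversion of adjunction \cite[Theorem 5.50]{KM}, its non-Du Val points are exactly the points of $Z$. A normal surface with trivial dualising sheaf has at most two such points \cite{Ume}. Since $Z$ is $G$-invariant, it is empty.
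\end{proof}

\begin{proposition}\label{nonneg}
One has $\delta(C)\geq0$ for every irreducible curve $C\subset V$.
\end{proposition}
\begin{proof}
Let $\sigma\colon S'\to S$ be the minimal resolution. A section defining $S$ gives an exact sequence
\[
0\to\O_V\to\O_V(L)\to\O_S(L)\to0.
\]
The first two sheaves are Cohen--Macaulay, so the last one is reflexive on $S$. It is not free at $p_j$, because $\O_V(L)$ needs three generators there. By \cite{AV}, the sheaf $H=\sigma^*\O_S(L)/\text{torsion}$ is invertible and has the same cohomology as $\O_S(L)$. Moreover, $H\cdot Z_j=1$ for the fundamental cycle $Z_j$ over $p_j$. Thus $H$ has no higher cohomology, $h^0(H)=h^0(L)-1\geq5$, and
\[
H^2=2h^0(L)-6>0.
\]
Let $B\neq0$ be an effective divisor on $S'$ such that $|B-H|$ is empty. Then $H^2(H-B)=0$, so $H^1(H|_B)=0$, and hence
\begin{equation}\label{chiB}
H\cdot B-\tfrac12B^2=\chi(H|_B)\geq0.
\end{equation}

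Suppose that $\delta(C)<0$. Then $C$ and its $G$-translates are base curves of $|L|$, so they lie on $S$. The strict transform $\Gamma\subset S'$ of $C$ satisfies $H\cdot\Gamma=\delta(C)<0$. Hence $\Gamma$ is a $(-2)$-curve in the fixed part of $|H|$, and $h^0(H-\Gamma)\geq5$. So \eqref{chiB} applies to $\Gamma$, and also to $\Gamma+Z_0$ for any effective $\sigma$-exceptional divisor $Z_0$.

Taking $B=\Gamma$, we get $\delta(C)=-1$. Suppose that $q_i$ is a singular point of $S$, with fundamental cycle $Z_0$. Then $H\cdot Z_0=0$, and taking $B=\Gamma+Z_0$ we get $\mult_{q_i}C=\Gamma\cdot Z_0\leq1$. At smooth points of $S$ the curve $C$ is smooth, since $\Gamma$ is. So Lemma~\ref{negative} shows that $C$ is not invariant.

Let $\Gamma_1,\ldots,\Gamma_7$ be the strict transforms of the translates of $C$, and put $D=\sum\Gamma_i+\sum Z_j$. Then $H\cdot D=-7+7=0$. By Lemma~\ref{negative} we have $\Gamma_i\cdot\sum Z_j\geq2$ for each $i$, so
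\[
D^2\geq-14-14+2\cdot14=0.
\]
Since $H^2>0$ and $D$ is effective and non-zero, this contradicts the Hodge index theorem.
\end{proof}

\subsection{A Sarkisov Link Starting from $X$}
Let $\kappa\colon Y\to X$ be the Kawamata blow-up of $P$, and let $E$ be its exceptional divisor. Then $K_Y=\kappa^*K_X+\frac1rE$, and
\begin{equation}\label{numbers}
\begin{aligned}
&-K_Y^3\in\{\tfrac67,\tfrac{20}7,\tfrac{34}7\},&& K_Y^2\cdot E=1&&\text{if } r=2,\\
&-K_Y^3=\tfrac{19}{14},&& K_Y^2\cdot E=\tfrac12&&\text{if } r=3.
\end{aligned}
\end{equation}

\begin{lemma}\label{weakFano}
The divisor $-K_Y$ is nef and big, and $T(Y)\cong\Z/7$. Every Weil divisor on $Y$ is numerically equivalent to $-\alpha K_Y-\beta E$, where $\alpha,\beta\in\Z$ if $r=2$, and $2\alpha,2\beta\in\Z$ if $r=3$.
\end{lemma}
\begin{proof}
The threefold $Y$ is the quotient of the Kawamata blow-up $W\to V$ of the points $p_j$. Every local section of $\O_V(L)$ at $p_j$ vanishes to order at least $1/r$ along the exceptional divisor. By \eqref{delta} and Proposition~\ref{nonneg}, the strict transform $C_W$ of a curve $C\subset V$ satisfies $-K_W\cdot C_W\geq\delta(C)\geq0$. The divisor $-K_W$ is positive on contracted curves. So $-K_Y$ is nef, and it is big by \eqref{numbers}.

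The torsion classes on $X$ are Cartier at $P$, so they pull back to $Y$. Let $D$ be a Weil divisor on $Y$, and replace it by $2D$ if $r=3$. By Lemma~\ref{divisible}, there is an integer $\alpha$ such that $\kappa_*D+\alpha K_X$ is numerically trivial, and hence torsion. Then $D+\alpha K_Y$ differs from the pullback of this class by an integral multiple of $E$.
\end{proof}

\begin{lemma}\label{nodivisor}
The threefold $Y$ has no divisorial extremal contraction on which $K_Y$ is trivial.
\end{lemma}
\begin{proof}
Suppose that a $K_Y$-trivial ray $R$ contracts a divisor $D$. Since $-K_Y$ is ample on $E$ and $Y$ has Picard rank $2$, we have $E\cdot R>0$. So $D\cap E$ is a curve, and it is not contracted. Hence $D$ maps onto a curve. A component $\ell$ of a general fibre lies in the smooth locus of $Y$. It satisfies $E\cdot\ell\geq1$ and $D\cdot\ell\geq-2$.

Write $D\equiv-\alpha K_Y-\beta E$, where $\alpha>0$. The equality $K_Y^2\cdot D=0$ shows that $\beta/\alpha$ is one of $\frac67,\frac{20}7,\frac{34}7$ if $r=2$, and is $\frac{19}7$ if $r=3$. By Lemma~\ref{weakFano} we get $\beta\geq6$. Thus $D\cdot\ell=-\beta E\cdot\ell\leq-6$, a contradiction.
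\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
By Lemmas~\ref{weakFano} and~\ref{nodivisor}, the two-ray game on $Y$ consists of at most one flop, then finitely many flips, and then a $K$-negative contraction that is not small. By Lemma~\ref{fibrations}, this contraction is divisorial. So we have a Sarkisov link
\[
\xymatrix{
Y\ar[d]_{\kappa}\ar@{-->}[r]&Y'\ar[d]^{\kappa'}\\
X&X'
}
\]
where $X'$ is a $\Q$-Fano threefold and the $\kappa'$-exceptional divisor $E'$ is different from $E$. By Proposition~\ref{list} we have $T(X')\cong\Z/7$. So Lemma~\ref{cases} provides a point $P'\in X'$ of index $r'\in\{2,3\}$. We may assume that $X$ was chosen with $r$ as small as possible, so that $r'\geq r$.

For a terminal threefold $U$, let $\theta(U)$ be the sum of $1-a(F)$ over all exceptional divisors $F$ over $U$ with discrepancy $a(F)<1$. A quotient point of index $n$ contributes $(n-1)/2$, so
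\[
\theta(Y)=9+\frac{r-2}2.
\]
Flops preserve $\theta$. Flips strictly decrease it by \cite[Lemma 3.38]{KM}, because a terminal flipping locus contains a non-Gorenstein point. Thus $\theta(Y')\leq\theta(Y)$.

If $\kappa'(E')$ contains a quotient singular point, then $\kappa'$ is the Kawamata blow-up of this point \cite{Kaw96}. It cannot be a point of index $7$, because $Y'$ has three such points by Lemma~\ref{weights}. If $\kappa'(E')$ contains no quotient singular point, then $\theta(Y')\geq9+(r'-1)/2>\theta(Y)$, which is impossible. So $\kappa'$ is the Kawamata blow-up of $P'$, and $\theta(Y')=9+(r'-2)/2$. It follows that $r'=r$ and that the link contains no flips.

Write $E'\equiv-\alpha K_Y-\beta E$ on $Y$. Here $\alpha>0$ because $E'\neq E$, and $\beta>0$ because $E'$ is not big. Applying Lemma~\ref{weakFano} to both $Y$ and $Y'$, we see that $\beta=1$ if $r=2$, and $\beta\in\{\frac12,1,2\}$ if $r=3$. Flops preserve intersection numbers with $K^2$, so
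\[
\alpha\,(-K_Y^3)=(1+\beta)\,K_Y^2\cdot E.
\]
If $r=2$, then $\alpha\in\{\frac73,\frac7{10},\frac7{17}\}$ by \eqref{numbers}. If $r=3$, then $\alpha=7(1+\beta)/19$. In both cases this contradicts Lemma~\ref{weakFano}.
\end{proof}

This proves Main Theorem~\ref{main2}. Varieties of Fano type are rationally connected \cite{Zha}, so together with Proposition~\ref{list} it also proves the first assertion of Main Theorem~\ref{main1}.

\begin{proof}[Proof of Corollaries~\ref{cor1} and~\ref{cor2}]
The group $\pi_1(X_{\mathrm{sm}})$ is finite by \cite{Bra}. An abelian subgroup $A$ defines a covering $X_A\to X$, where $X_A$ is a terminal Fano threefold with $T(X_A)\cong\Hom(A,\CC^*)$. This gives Corollary~\ref{cor1}.

If Corollary~\ref{cor2} fails for $g$, then $g$ fixes no divisor pointwise, and the quotient is terminal by the Reid--Tai criterion. The quotient is rationally connected and has a divisor class of order $p$, which contradicts Main Theorem~\ref{main2}.
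\end{proof}

\section{Explicit Examples}
Let $V$ be a smooth Fano threefold. Suppose that a finite abelian group $G$ acts on it freely outside a finite set, and that all non-trivial stabilisers act as terminal cyclic groups $\frac1n(a,-a,b)$. Then $V/G$ is a terminal Fano threefold. Since $V$ is simply connected, $T(V/G)\cong\Hom(G,\CC^*)$. The same applies to the subgroups of $G$. So it remains to realise the six maximal groups in Main Theorem~\ref{main1}. We claim no novelty for these constructions; for cyclic groups compare \cite{Bay} and \cite{Car}.

\begin{example}
Let $\Z/5$ act on $\P^3$ with weights $(1,2,3,4)$. All four fixed points have type $\frac15(1,2,3)$.
\end{example}

\begin{example}\label{six}
Let $S_6$ be the del Pezzo surface of degree $6$, and let $\Z/6$ act on it by the toric automorphisms rotating the boundary hexagon. This action is free on the hexagon and preserves the invariant $2$-form on the torus. So all stabilisers act with weights $(a,-a)$. Let $\Z/6$ also act faithfully on $\P^1$. Then the diagonal action on $S_6\times\P^1$ is as required.
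\end{example}

\begin{example}
Let $V$ be the flag variety of $\P^2$. Let $(\Z/3)^2\subset\mathrm{PGL}_3(\CC)$ be generated by a cyclic permutation of coordinates and $\mathrm{diag}(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$. The eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of each non-trivial element are proportional to $1,\omega,\omega^2$. So this element fixes six flags. Its tangent eigenvalues $\lambda_2/\lambda_1$, $\lambda_3/\lambda_2$, $\lambda_3/\lambda_1$ give points of type $\frac13(1,1,2)$.
\end{example}

In the next three examples $V$ is an intersection of three quadrics in $\P^6$. Every involution in $G$ preserves the three equations, and its eigenspaces $U_+$ and $U_-$ have dimensions $3$ and $4$. Suppose that $V$ is smooth. Then the Jacobian criterion shows that $V$ misses $\P(U_+)$ and meets $\P(U_-)$ transversally. So the involution has eight fixed points, and the tangent space at a fixed point $[v]$ is $\Hom(\CC v,U_+)$. In particular, every stabiliser acts freely on the punctured tangent space, and hence is cyclic. It remains to check smoothness and the stabilisers of order greater than $2$.

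\begin{example}
Let $(\Z/2)^3$ act on the seven coordinates by its seven non-trivial characters. The intersection of three general diagonal quadrics is smooth and invariant.
\end{example}

\begin{example}
Let $\Z/2\times\Z/4$ act on the coordinates $x_0,x_1,x_2,y_1,\ldots,y_4$ with weights
\[
(0,0),\ (1,0),\ (1,2),\ (0,1),\ (0,3),\ (1,1),\ (1,3).
\]
Let $V$ be given by two general quadrics in $\langle x_0^2,x_1^2,x_2^2,y_1y_2,y_3y_4\rangle$ and one general quadric in $\langle x_1x_2,y_1^2,\ldots,y_4^2\rangle$. The base locus of the second system misses $V$. At a base point of the first system on $V$, exactly two coordinates are non-zero: one of $y_1,y_2$ and one of $y_3,y_4$. The three differentials are independent there, so $V$ is smooth by Bertini's theorem.

An element of order $4$ acts on $x_0,x_1,x_2$ by signs that are not all equal, and on $y_1,\ldots,y_4$ by $\pm i$. Hence its fixed points have type $\frac14(1,1,3)$.
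\end{example}

\begin{example}
Let $\Z/8$ act on the coordinates $x_0,x_1,x_3,x_4,x_5,x_6,x_7$, where $x_j$ has weight $j$. Denote the coordinate points by $e_j$. Let $V$ be given by one general quadric from each of the systems
\begin{gather*}
\langle x_0^2,\,x_4^2,\,x_1x_7,\,x_3x_5\rangle,\qquad
\langle x_1^2,\,x_5^2,\,x_3x_7,\,x_4x_6\rangle,\\
\langle x_6^2,\,x_0x_4,\,x_1x_3,\,x_5x_7\rangle.
\end{gather*}
The union of the three base loci meets $V$ in $e_3$, $e_7$ and two points of the line through $e_1$ and $e_5$. The three differentials are independent at these four points, so $V$ is smooth.

If $[v]$ is a fixed point and $v$ has weight $j$, then $j$ is odd and the tangent weights are $(-j,4-j,6-j)$. For a stabiliser of order $4$ this gives the type $\frac14(1,1,3)$. The whole group fixes only $e_3$ and $e_7$, which have the terminal types $\frac18(5,1,3)$ and $\frac18(1,5,7)$.
\end{example}

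This completes the proof of Main Theorem~\ref{main1}. The last example shows that there is no finite list in the setting of Main Theorem~\ref{main2}.

\begin{example}\label{unbounded}
For $p=2,3$ let $\Z/p$ act on $S=S_6$ as in Example~\ref{six}. For $p=5$ let $S$ be the del Pezzo surface of degree $5$ with the automorphism $(x,y)\mapsto(y,(1+y)/x)$. It preserves the form $dx\wedge dy/xy$ and rotates the pentagon of its poles. In all cases the fixed points have weights $(a,-a)$.

Let $C\to\P^1$ be a cyclic covering of degree $p$ with $k$ branch points. Then $X=(S\times C)/(\Z/p)$ is terminal and rationally connected. The fibration $X\to\P^1$ has $k$ fibres $pF_1,\ldots,pF_k$ of multiplicity $p$. The classes $F_i-F_j$ generate a subgroup $(\Z/p)^{k-1}$ of $T(X)$, and $k$ can be arbitrarily large.
\end{example}

\begin{thebibliography}{Kaw96}

\bibitem[Ale94]{Ale} V.~Alexeev, \emph{General elephants of $\Q$-Fano 3-folds}, Compositio Math. \textbf{91} (1994), 91--116.

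\bibitem[AV85]{AV} M.~Artin, J.-L.~Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. \textbf{270} (1985), 79--82.

\bibitem[Bay94]{Bay} L.~Bayle, \emph{Classification des vari\'et\'es complexes projectives de dimension trois dont une section hyperplane g\'en\'erale est une surface d'Enriques}, J. Reine Angew. Math. \textbf{449} (1994), 9--63.

\bibitem[Bra21]{Bra} L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. \textbf{226} (2021), 845--896.

\bibitem[Car08]{Car} J.~Caravantes, \emph{Low codimension Fano--Enriques threefolds}, Note Mat. \textbf{28} (2008).

\bibitem[CF64]{CF} P.~Conner, E.~Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[IP99]{IP} V.~Iskovskikh, Yu.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[JR11]{JR} P.~Jahnke, I.~Radloff, \emph{Terminal Fano threefolds and their smoothings}, Math. Z. \textbf{269} (2011), 1129--1136.

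\bibitem[Kaw88]{Kaw88} Y.~Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988), 93--163.

\bibitem[Kaw96]{Kaw96} Y.~Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 241--246.

\bibitem[KM98]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LL25]{LL} H.~Liu, J.~Liu, \emph{Kawamata--Miyaoka-type inequality for $\Q$-Fano varieties with canonical singularities II: terminal $\Q$-Fano threefolds}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025).

\bibitem[MP08]{MP08} S.~Mori, Yu.~Prokhorov, \emph{On $\Q$-conic bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 315--369.

\bibitem[MP09]{MP09} S.~Mori, Yu.~Prokhorov, \emph{Multiple fibers of del Pezzo fibrations}, Proc. Steklov Inst. Math. \textbf{264} (2009), 131--145.

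\bibitem[Nam97]{Nam} Y.~Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem[Nik80]{Nik} V.~Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. \textbf{38} (1980), 71--135.

\bibitem[Pro10]{Pro} Yu.~Prokhorov, \emph{$\Q$-Fano threefolds of large Fano index, I}, Doc. Math. \textbf{15} (2010), 843--872.

\bibitem[Rei87]{Rei} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.

\bibitem[San95]{San} T.~Sano, \emph{On classifications of non-Gorenstein $\Q$-Fano 3-folds of Fano index 1}, J. Math. Soc. Japan \textbf{47} (1995), 369--380.

\bibitem[Tak02]{Tak} H.~Takagi, \emph{On classification of $\Q$-Fano 3-folds of Gorenstein index 2. I, II}, Nagoya Math. J. \textbf{167} (2002), 117--216.

\bibitem[Tak89]{Tke} K.~Takeuchi, \emph{Some birational maps of Fano 3-folds}, Compositio Math. \textbf{71} (1989), 265--283.

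\bibitem[Ume81]{Ume} Y.~Umezu, \emph{On normal projective surfaces with trivial dualizing sheaf}, Tokyo J. Math. \textbf{4} (1981), 343--354.

\bibitem[Zha06]{Zha} Q.~Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
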